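\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \!\thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\HH}{\mathbb H}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Coh}{(\mathrm{Coh}_k)}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Nov}{\operatorname{Nov}}
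\newcommand{\bt}{b^{(2)}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Newton polytopes and a higher-dimensional Scott theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a subgroup of a cubulated cocompact lattice in $\Isom(\HH^n)$ is of type $\FP(\Q)$ as soon as it is of type $\FP_{\lfloor n/2\rfloor}(\Q)$. For arithmetic lattices of simplest type this threshold is optimal. The result follows from a characterization of higher coherence of RFRS group algebras by $L^2$-Betti numbers, which for a compact special group involves only finitely many subgroups. We also prove a version over the integers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $G$ be a group whose group algebra embeds in a suitable skew-field $D$. Given a homomorphism $G\to\Z^r$, every element of $D$ is a fraction $ab^{-1}$ of twisted Laurent polynomials. The difference $P(a)-P(b)$ of their Newton polytopes lies in the integral polytope group studied by Funke \cite{Fun}. Applying this to a torsion invariant gives the $L^2$-torsion polytope of Friedl--L\"uck \cite{FL}.

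The purpose of these polytopes is to carry the theory of $3$-manifolds over to other groups. Their thickness generalizes the Thurston norm \cite{JKS,Che}, and the Novikov expansions of elements of $D$ govern virtual fibering \cite{Kie}. In this paper we use them to carry over another cornerstone of that theory, Scott's theorem \cite{Sco} that finitely generated $3$-manifold groups are finitely presented.

\subsection{Connections to Kleinian groups}
Taken literally, Scott's theorem fails for hyperbolic $4$-manifolds \cite{KP}, even among the covers of a closed one \cite{BM}. More generally, a cubulated cocompact lattice in $\Isom(\HH^{2j})$ has a subgroup of type $\FP_{j-1}(\Q)$ which is not of type $\FP_j(\Q)$; see \cite[Proposition 19]{LMP} and \cite[Proposition 7.7]{Fis1}. So the most one can hope for is that finiteness up to half the dimension forces finiteness in all degrees. In dimension $3$ this hypothesis is exactly finite generation.

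Two earlier results point in this direction. For the kernel of a map from a Poincar\'e duality group onto $\Z$, such a statement follows from duality \cite{HK}. For general subgroups, the method of Jaikin-Zapirain--Linton \cite{JL} passes from $\FP_k$ to $\FP$ when the cohomological dimension is $k+1$ and the top $L^2$-Betti number vanishes. We need to treat arbitrary subgroups of groups of dimension $2k$ or $2k+1$.

\subsection{Results}
A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Cocompact arithmetic lattices of simplest type are cubulated \cite{BHW}; in even dimensions these are all the cocompact arithmetic lattices.

\begin{mainthm}[\ref{thm:scott} (Higher-dimensional Scott theorem)]
Let $n\geq2$ and let $\Gamma\leq\Isom(\HH^n)$ be convex cocompact and cubulated. Then every subgroup of $\Gamma$ of type $\FP_{\lfloor n/2\rfloor}(\Q)$ is of type $\FP(\Q)$.

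If $\Gamma$ is a cocompact arithmetic lattice of simplest type and $j\geq 1$, then $\Gamma$ has a subgroup of type $\FP_{j-1}(\Q)$ but not $\FP_j(\Q)$ if and only if $j\leq n/2$.
\end{mainthm}

For example, a cover of a closed cubulated hyperbolic $5$-manifold with finitely presented fundamental group has finite Betti numbers in all degrees.

Behind this is a statement about group algebras. In Definition \ref{def:coh} we introduce a property $\Coh$ which implies that modules of type $\FP_k$ are of type $\FP_\infty$. For $k=1$ it is coherence of the group algebra. A \emph{stratum} of a special cube complex $X$ is a component of an intersection of hyperplanes, $X$ itself included.

\begin{mainthm}[\ref{thm:field} (Higher coherence)]
Let $F$ be a field, $k\geq1$, and $G$ a RFRS group of type $\FP(F)$. Then $FG$ satisfies $\Coh$ if and only if $\bt_i(H;F)=0$ for all $H\leq G$ and $i>k$. If $G$ is the fundamental group of a compact special cube complex, it suffices to test the fundamental groups of the strata.
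\end{mainthm}

For $k=1$ the `only if' part is due to Fisher--Linton--S\'anchez-Peralta \cite{FLS}, who obtain the equivalence in cohomological dimension $2$. The `if' part for $k=1$ and $F=\Q$ is one implication of \cite[Conjecture 1.4]{Fis2}.

\begin{mainthm}[\ref{thm:integral} (Integral higher coherence)]
Let $k\geq1$ and let $X$ be a compact special cube complex such that $\bt_i(\pi_1Y;F)=0$ for all strata $Y$, all prime fields $F$ and all $i>k$. Then every subgroup of $\pi_1X$ of type $\FP_k$ is of type $\FP$. If the subgroup is also finitely presented, it has a finite classifying space.
\end{mainthm}

For right-angled Artin groups this gives a criterion in terms of the cohomology of links (Corollary \ref{cor:raag}). For cocompact arithmetic lattices of simplest type it gives a homotopical form of Theorem \ref{thm:scott}, conditional on the $\Fp$-Singer conjecture for these lattices (Corollary \ref{cor:homotopical}). All other results are unconditional. We do not know whether the cubulation hypothesis can be removed.

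The proof is an induction on cohomological dimension, modeled on Hilbert's basis theorem. We divide cycles by finitely many fixed ones until their Newton polytopes have bounded thickness in the direction of a character $\psi$. This moves the problem to $\ker\psi$, and we choose $\psi$ so that its kernel has smaller dimension.

Two ingredients come from earlier work, and we reprove them in the form we need. Proposition \ref{prop:tame} is a variant of Kielak's theorem \cite{Kie}; the use of orders in its proof follows Okun--Schreve \cite{OS2}. The method of lowering dimension in Section \ref{sec:drop} is Fisher's \cite{Fis2}.

\tableofcontents

\section{Preliminaries on skew-fields and Newton polytopes}

Throughout, $F$ is a field and $k\geq1$. Modules are right modules, and matrices act on columns. A \emph{character} is a homomorphism to $\R$ with finitely generated image.

\begin{defin}
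A \emph{system} for $FG$ is a skew-field $D=D_G\supseteq FG$ with skew-subfields $D_H\supseteq FH$ for all $H\leq G$, compatible with inclusions and conjugation, such that:
\begin{enumerate}
\item[(D1)] elements of distinct left cosets of $H$ are right linearly independent over $D_H$;
\item[(D2)] if $N\trianglelefteq H$ and $H/N$ is finitely generated and virtually abelian, then $D_H$ is the Ore field of fractions of the crossed product $D_N*H/N=\bigoplus_{hN}hD_N$.
\end{enumerate}
\end{defin}

If $H'\leq H$ has finite index, then (D2) for the normal core gives $D_H=\bigoplus_q qD_{H'}$, where $q$ runs through a transversal containing $1$. Left multiplication by $x\in D_H$ is therefore a matrix $\rho(x)$ over $D_{H'}$. Restricting a map of free modules to $H'$ means applying $\rho$ to its entries.

A finitely generated group $G$ is \emph{RFRS} \cite{Ago1} if it has a chain of finite-index normal subgroups $G=G^{(0)}\geq G^{(1)}\geq\dots$ with trivial intersection such that $G^{(j+1)}$ contains the kernel of $G^{(j)}\to H_1(G^{(j)};\Q)$. Then $FG$ has a Hughes-free skew-field of fractions \cite{Jai}, which is unique \cite{Hug}. The division closures $D_H$ of the subalgebras $FH$ satisfy (D1); see \cite{Gra} and \cite[Section 2]{JL}. They satisfy (D2) because the crossed products are Noetherian domains. We call this the \emph{standard system} and put
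\[\bt_i(H;F)=\dim_{D_H}H_i(H;D_H)=\dim_DH_i(H;D).\]
For $F=\Q$ these are the usual $L^2$-Betti numbers \cite{JLA}.

\begin{lem}\label{lem:permanence}
The vanishing of $\bt_i(H;F)$ is unaffected by passing to subgroups or overgroups of finite index. It follows from $\bt_i(N;F)=0$ if $N\trianglelefteq H$ has finitely generated abelian quotient.
\end{lem}
\begin{proof}
Both claims follow from Shapiro's lemma, in the second case combined with the flatness of Ore localization.
\end{proof}

Fix a system, and let $\alpha$ be a homomorphism from $H$ to an ordered abelian group, with finitely generated image and kernel $N$. The formula
\[w_\alpha(ab^{-1})=\min\supp a-\min\supp b,\qquad a,b\in D_N*\alpha(H)\smallsetminus\{0\},\]
defines a valuation on $D_H$, the \emph{$\alpha$-order}. The order of a matrix is the least order of an entry. Every $x\neq0$ has a unique \emph{initial term} $x_0\in hD_N$, for some $h\in H$, with $w_\alpha(x-x_0)>w_\alpha(x)=\alpha(h)$. If $H'\leq H$ has finite index and $x_q\in D_{H'}$, then
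\begin{equation}\label{eq:index}
w_\alpha\Big(\sum_q qx_q\Big)=\min_q\big(\alpha(q)+w_\alpha(x_q)\big).
\end{equation}
Indeed, after clearing denominators on the right, (D1) excludes cancellation.

Suppose that $\alpha$ takes values in $\Z^{n+1}$, ordered lexicographically. Then $w_\alpha(ab^{-1})$ is the lexicographically least vertex of the virtual polytope $P(a)-P(b)$. Put $\lambda_\varepsilon(m_0,\dots,m_n)=\sum\varepsilon^im_i$. For small $\varepsilon>0$ this functional orders the finite supports of $a$ and $b$ lexicographically. Hence for fixed $x\neq0$ and all small $\varepsilon>0$ we have
\begin{equation}\label{eq:vertex}
w_{\lambda_\varepsilon\circ\alpha}(x)=\lambda_\varepsilon(w_\alpha(x)).
\end{equation}
If $\varepsilon$ is also transcendental, the two initial terms of $x$ agree.

For a ring $R$ and a character $\psi$ of $H$, the \emph{Novikov ring} $\Nov(RH,\psi)$ consists of the series $\sum r_hh$ with only finitely many nonzero terms below any given value of $\psi$. The analogous series over $D_N*\psi(H)$, where $N=\ker\psi$, form a skew-field $D_N((\psi))$. It contains both $D_H$ and $\Nov(FH,\psi)$, so we may ask whether an element of $D_H$ lies in the Novikov ring.

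\section{Geometric tools}

\subsection{Towers}

\begin{defin}
A \emph{tower} for $G$ is a chain of finite-index subgroups $G=G_0\geq G_1\geq\dots$ with homomorphisms $\chi_n\colon G_n\to\Z$, subject to two conditions on the kernels $N_n$ of the maps $\bchi_n=(\chi_0,\dots,\chi_n)\colon G_n\to\Z^{n+1}$:
\begin{enumerate}
\item $N_n\leq G_{n+1}$ for all $n$;
\item for every $g\neq1$, some $N_n$ contains no conjugate of $g$.
\end{enumerate}
We put $\psi_{n,\varepsilon}=\sum_{i\leq n}\varepsilon^i\chi_i\colon G_n\to\R$. A statement about $(G_n,\psi_{n,\varepsilon})$ holds \emph{eventually} if, for every sufficiently large $n$, it holds for all sufficiently small $\varepsilon>0$.
\end{defin}

The groups $N_n$ decrease. If $G\neq1$, then some $\chi_i$ is nonzero, so eventually $\psi_{n,\varepsilon}\neq0$. We obtain new towers by intersecting with a subgroup, by changing the sign of all $\chi_n$, and by inserting a homomorphism $G\to\Z$ at the beginning.

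\begin{ex}\label{ex:rfrs}
A RFRS chain gives a tower: repeat each $G^{(j)}$ while $\chi_n$ runs through a finite generating set of $H^1(G^{(j)};\Z)$.
\end{ex}

\subsection{Novikov expansions along a tower}

Fix a system and a tower for $G$. Choose functions $h_i\colon G\to\Z$ with $h_i(gu)=h_i(g)+\chi_i(u)$ for $u\in G_i$, taking $h_0=\chi_0$, and put $\bh_n=(h_0,\dots,h_n)$. Condition (1) and induction show that $\bh_n(g)=\bh_n(g')$ if and only if $gN_n=g'N_n$. For $x_q\in D_{G_n}$ define
\[v_n\Big(\sum_q qx_q\Big)=\min_q\big(\bh_n(q)+w_{\bchi_n}(x_q)\big)\in\Z^{n+1}\cup\{\infty\}.\]
By \eqref{eq:index}, $v_n$ consists of the first $n+1$ coordinates of $v_{n+1}$. Distinct $q$ contribute distinct finite values. Hence every $z\neq0$ has a unique initial term $gd$, with $g\in G$ and $d\in D_{N_n}$, such that $v_n(z-gd)>v_n(z)=\bh_n(g)$.

\begin{lem}[Monotonicity]\label{lem:monotone}
Let $x,z,z'\in D$ be nonzero. If $v_n(z)<v_n(z')$, then $v_n(xz)<v_n(xz')$. If $v_n(z)=v_n(z')$, then $v_n(xz)=v_n(xz')$.
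\end{lem}
\begin{proof}
This is clear for the valuation $v_0$. In the step from $n$ to $n+1$, only the case $v_n(z)=v_n(z')$ needs an argument. Write the initial terms as $gd$ and $gd'$, and let $u=d^{-1}d'\in D_{N_n}\subseteq D_{G_{n+1}}$. Then $v_n(z'-zu)>v_n(z')$, and by induction $v_n(xz'-xzu)>v_n(xz')$. Therefore
\[v_{n+1}(z')-v_{n+1}(z)=w_{\bchi_{n+1}}(u)=v_{n+1}(xz')-v_{n+1}(xz).\qedhere\]
\end{proof}

Call $x\in D$ \emph{tame} if eventually its matrix $\rho(x)$ over $D_{G_n}$ has entries in $\Nov(FG_n,\psi_{n,\varepsilon})$.

\begin{prop}[Novikov expansion]\label{prop:tame}
The tame elements form a skew-field containing $FG$. In particular, every element of the standard system is tame.
\end{prop}
\begin{proof}
They form a ring containing $FG$. Let $x\neq0$ be tame, and take $n$ large. Using a small transcendental $\varepsilon$, we see that the $\bchi_n$-initial terms of the entries of $\rho(x)$ lie in $FG_n$. So for each coset representative $q$, the $v_n$-initial term $y_q$ of $xq$ lies in $FG$. For $u\in G_n$ the initial term of $xqu$ is $y_qu$.

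Choose $m\geq n$ such that $N_m$ contains no conjugate of $a^{-1}a'$ whenever $a\neq a'$ lie in the support of some $y_q$. Then $\bh_m$ is injective on the support of every $y_qu$. Thus for every $g\in G$ the $v_m$-initial term of $xg$ is a monomial $c_g\mu(g)$, with $c_g\in F^\times$ and $\mu(g)\in G$.

By uniqueness of initial terms, $c_{gu}=c_g$ and $\mu(gu)=\mu(g)u$ for $u\in G_m$. Lemma \ref{lem:monotone}, applied to $x$ and $x^{-1}$, shows that $\mu$ induces a bijection of $G/N_m$. Being $N_m$-equivariant, $\mu$ is a bijection of $G$. So $Q\colon g\mapsto c_g\mu(g)$ is an $FG_m$-linear automorphism of $FG$, which we extend $D_{G_m}$-linearly to $D$.

The operator $E=\id-xQ^{-1}$ satisfies $v_l(Eg)>v_l(g)$ for all $g\in G$ and $l\geq m$. Its entries over $D_{G_l}$ therefore satisfy
\[w_{\bchi_l}(E_{q'q})>\bh_l(q)-\bh_l(q').\]
By \eqref{eq:vertex}, for small $\varepsilon$ we get $w_{\psi_{l,\varepsilon}}(E_{q'q})>\lambda_\varepsilon\bh_l(q)-\lambda_\varepsilon\bh_l(q')$. There are finitely many entries, so $E^j\to0$ in the $\psi_{l,\varepsilon}$-order. Eventually $E$ has entries in the Novikov ring, and then so does $x^{-1}=Q^{-1}\sum_jE^j$.
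\end{proof}

\subsection{The hyperplane tower}

By a \emph{compact special} cube complex we mean a compact connected nonpositively curved cube complex $X$ with a local isometry to the Salvetti complex of a right-angled Artin group \cite{HW1}. The hyperplanes of $X$ and of its covers are embedded and two-sided. Its strata are compact and locally convex, hence aspherical, with undistorted fundamental groups.

\begin{constr}
Put $X_0=X$ and $G^{(j)}=\pi_1X_j$. Intersection numbers with the hyperplanes of $X_j$ define a homomorphism $G^{(j)}\to\Z^{r_j}$ with kernel $N^{(j)}$. Let $X_{j+1}\to X_j$ be the cover given by the kernel of its reduction modulo $j+2$. Inductively, $G^{(j)}$ and $N^{(j)}$ are normal in $G=\pi_1X$. The \emph{hyperplane tower} repeats each $G^{(j)}$ while $\chi_n$ runs through the hyperplane classes of $X_j$.
\end{constr}

A hyperplane class pulls back to a sum of hyperplane classes, so $N_n=N^{(j)}$ at the end of the $j$th block. The next lemma, in the spirit of \cite{Ago1}, thus shows that we have a tower and that $G$ is RFRS.

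\begin{lem}
We have $\bigcap_jG^{(j)}=1$.
\end{lem}
\begin{proof}
Suppose that $g\neq1$ lies in the intersection. Represent it by an edge loop $\gamma$ of length $\ell$ which lifts to a combinatorial geodesic in $\widetilde X$. Lift $\gamma$ to $X_j$ and partition its edges according to their dual hyperplanes. These partitions get finer with $j$; fix $j>\ell$ after which they no longer change. Since $g\in G^{(j+1)}$, the lift has algebraic intersection number zero with every hyperplane of $X_j$.

Choose a shortest subpath $ewe'$ such that the edges $e$ and $e'$ cross one hyperplane $S$ of $X_j$ in opposite directions. Then $w$ does not cross $S$, and it crosses any other hyperplane in at most one direction. If all hyperplanes crossed by $w$ met $S$, the labels of $e$ and $e'$ would cancel in the Artin group. This is impossible, because $\widetilde X$ is convex in the universal cover of the Salvetti complex.

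So $w$ crosses a hyperplane $S'$ disjoint from $S$, with intersection number nonzero modulo $j+2$. Counting crossings with $S'$ modulo $j+2$ defines a function on the vertices of $X_{j+1}$. It is constant on the carrier of every lift of $S$. Hence $e$ and $e'$ are dual to different hyperplanes of $X_{j+1}$, a contradiction.
\end{proof}

The following cutting argument is of the kind used in \cite{OS1}.

\begin{prop}[Cutting along hyperplanes]\label{prop:cutting}
If $\bt_i(\pi_1Y;F)=0$ for all strata $Y$ of $X$, then $\bt_i(N^{(j)};F)=0$ for all $j$.
\end{prop}
\begin{proof}
All homology has local coefficients in $D$. Consider a finite cover of $X$ with hyperplanes $S_s$. For disjoint index sets $I,J$ put $U_{I,J}=\bigcap_{s\in I}S_s\smallsetminus\bigcup_{s\in J}S_s$. The components of $U_{I,\emptyset}$ finitely cover strata of $X$, so $H_i(U_{I,\emptyset})=0$. For $s\notin I\cup J$, the closed subset $U_{I\cup\{s\},J}$ is bicollared in $U_{I,J}$. This gives an exact sequence
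\[H_i(U_{I\cup\{s\},J})\to H_i(U_{I,J\cup\{s\}})\to H_i(U_{I,J}).\]
Induction on $|J|$ shows that $H_i(U_{I,J})=0$ for all $I,J$.

Now let $\widehat X$ be the cover with fundamental group $N^{(j)}$, and $A\leq\Z^{r_j}$ its deck group over $X_j$. Counting crossings gives an $A$-equivariant cubical map $f\colon\widehat X\to\R^{r_j}$. Put $V_m=f^{-1}\big((-m-\frac12,m+\frac12)^{r_j}\big)$. In the finite cover $\widehat X/(A\cap(2m+1)\Z^{r_j})$, remove the hyperplanes on which some coordinate of $f$ is congruent to $m+\frac12$ modulo $2m+1$. Then $V_m$ maps homeomorphically onto a union of components of what remains, so $H_i(V_m)=0$. The sets $V_m$ exhaust the aspherical space $\widehat X$.
\end{proof}

\section{Higher coherence over a field}

\subsection{The coherence condition}

In this subsection $R$ is a field or $\Z$, and $H$ is a subgroup of a RFRS group. For $R=\Z$ we let $D$ be the standard system over $\Q$.

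\begin{defin}\label{def:coh}
The ring $RH$ satisfies $\Coh$ if the following holds. Let $C_*$ be a free resolution of an $RH$-module which is free over $R$, let $Z=\ker(C_k\to C_{k-1})$, and let $A\subseteq C_k$ be a finitely generated submodule. Then $A\cap Z$ is contained in a finitely generated submodule of $Z$.
\end{defin}

We may always enlarge $A$ to a summand spanned by finitely many basis elements.

\begin{lem}\label{lem:consequences}
Suppose that $RH$ satisfies $\Coh$. Then so does $RL$ for every $L\leq H$. Every $R$-free $RH$-module of type $\FP_k$ is of type $\FP_\infty$, and every subgroup of type $\FP_k(R)$ is of type $\FP_\infty(R)$.
\end{lem}
\begin{proof}
For the first claim, induce a resolution from $L$ to $H$. A finitely generated submodule of $Z\otimes_{RL}RH$ lies in $Z'\otimes_{RL}RH$ for some finitely generated $Z'\subseteq Z$, and the latter module meets $Z$ in $Z'$. If $C_0,\dots,C_k$ are finitely generated, then taking $A=C_k$ shows that $Z$ is finitely generated. Repeating this for the successive syzygies gives the second claim. The third follows from the first two.
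\end{proof}

The base of our induction is the argument of \cite{JL}.

\begin{lem}\label{lem:base}
If $H$ has homological dimension at most $k$ over $R$, then $RH$ satisfies $\Coh$.
\end{lem}
\begin{proof}
Since $H$ is countable, $\cd_RH\leq k+1$ by \cite[Theorem 4.6]{Bie}. So $R$-free modules have flat dimension at most $k$ and projective dimension at most $k+1$. Thus $C_k/Z$ is flat, and $Z$ is a summand of a free module $C'$. By flatness $Z\otimes D\to C_k\otimes D$ is injective, so $A\cap Z$ spans a finite-dimensional subspace of $Z\otimes D\subseteq C'\otimes D$. Hence $A\cap Z$ involves only finitely many basis elements of $C'$. Their projections to $Z$ generate a submodule containing $A\cap Z$.
\end{proof}

\begin{lem}[Division with remainder]\label{lem:division}
Let $\psi\colon H\to\Z$ be surjective, with kernel $K$ such that $RK$ satisfies $\Coh$. Let $C_*,Z,A$ be as in Definition \ref{def:coh}. Suppose that $B$ is a finite matrix with columns in $A\cap Z$ such that every $z\in A\cap Z$ equals $Bc$ for a column $c$ over $\Nov(RH,\psi)$. Then $A\cap Z$ lies in a finitely generated submodule of $Z$.
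\end{lem}
\begin{proof}
Choose $\beta$ such that all terms of $B$ have $\psi$-degree in $[-\beta,\beta]$. Let $z=Bc\neq0$ have top degree $\tau$, and let $c'$ be the finite sum of the terms of $c$ of degree at most $\tau-\beta$. The remainder $z-Bc'=B(c-c')$ lies in $A\cap Z$ and has all its degrees in $[\tau-2\beta,\tau]$.

Let $A_0$ be the part of $A$ in degrees $[-2\beta,0]$. We have shown that $A\cap Z$ is generated over $RH$ by the columns of $B$ and by $A_0\cap Z$. Since $A_0$ is finitely generated over $RK$, we can apply $\Coh$ to the restriction of $C_*$ to $K$.
\end{proof}

\subsection{The subinduction step: Lowering the dimension}\label{sec:drop}

Here $R$ is any commutative ring. We call $H$ \emph{$d$-bounded over $R$} if $\cd_RH\leq d$ and $H^i(H;-)$ commutes with directed colimits of $RH$-modules for all $i>k$. A group of type $\FP(R)$ is $d$-bounded for some $d$. By Shapiro's lemma the property passes to subgroups of finite index.

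\begin{defin}
A character $\psi$ of $H$ is \emph{contracting over $R$} if $R$ has a free $RH$-resolution $C_*$ of finite length with the following property. For each $i>k$ there is an endomorphism $e=\id-s\partial-\partial s'$ of $C_i$ with image in a finitely generated free summand $A$, such that $(e|_A)^j\to0$ in the $\psi$-order.
\end{defin}

This property passes to subgroups of finite index. It says that suitable powers of finitely many finite matrices have positive order. It is therefore \emph{open}: it survives adding to $\psi$ a character which is small on a certain finite set.

\begin{lem}[Dimension drop]\label{lem:drop}
Let $H$ be $d$-bounded over $R$ with $d>k$. If $\psi\colon H\to\Z$ is surjective and $\pm\psi$ are contracting over $R$, then $K=\ker\psi$ is $(d-1)$-bounded over $R$.
\end{lem}
\begin{proof}
Let $M$ be an $RK$-module and $\psi(t)=1$. Identify the coinduced module with $\prod_jM\otimes t^j$. Let $M^+$ and $M^-$ be the submodules of series bounded below and above, respectively. There is an exact sequence
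\[0\to M\otimes_{RK}RH\to M^+\oplus M^-\to\prod_jM\otimes t^j\to0.\]
Let $i>k$ and let $f\colon C_i\to M^+$ be a cocycle. Since $e\partial=\partial(\id-s'\partial)$, all $fe^j$ are cocycles. Their sum converges pointwise to a cocycle $f'$, and $f=f'(\id-e)=f's\partial$. So $H^i(H;M^+)=0$, and likewise for $M^-$. We obtain natural isomorphisms
\[H^i(K;M)\cong H^{i+1}(H;M\otimes_{RK}RH)\qquad(i>k),\]
which imply both required properties.
\end{proof}

\begin{lem}\label{lem:contracting}
Let $H$ be a subgroup of a RFRS group, equipped with any tower. Suppose that $H$ is $d$-bounded over $F$ and that $\bt_i(H;F)=0$ for $i>k$. Then eventually $\pm\psi_{n,\varepsilon}$ are contracting over $F$.

If $F=\Q$ and $H$ is $d$-bounded over $\Z[1/\nu]$, then eventually they are contracting over $\Z[1/\nu']$ for a multiple $\nu'$ of $\nu$, which may depend on $n$ and $\varepsilon$.
\end{lem}
\begin{proof}
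Take a free resolution $C_*$ of $F$ of finite length and fix $i>k$. As $A$ runs through the summands of $C_i$ spanned by finitely many basis elements, the modules $C_i/(A+\partial C_{i+1})$ have colimit zero. So for some $A$ the projection $C_i\to C_i/(A+\partial C_{i+1})$ is a coboundary. Lifting along the free modules, we find an endomorphism $r=\id-h\partial-\partial h'$ of $C_i$ with image in $A$.

Since $C_*\otimes D_H$ is exact in degree $i$, we have $\id=\sigma\partial+\partial\sigma'$ on $C_i\otimes D_H$. The restriction of this identity to $A$ involves finitely many entries of $\sigma$ and $\sigma'$. By Proposition \ref{prop:tame}, these are eventually matrices over the Novikov ring.

Truncate them and set all other entries to zero, obtaining maps $s,s'$ over $FH_n$. Then $e_1=\id-s\partial-\partial s'$ maps $A$ into a fixed finitely generated summand, with order as large as we like. Hence $e=re_1r$ has positive order on $A$. It has the required form, since this form is preserved by composition. For $-\psi_{n,\varepsilon}$ use the tower with reversed signs.

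For the last claim, choose $C_*$ and $r$ over $\Z[1/\nu]$. The maps $s,s'$ involve only finitely many further denominators.
\end{proof}

\subsection{The induction step: Passing to the kernel}

Fix a tower for $G$, and call a subgroup \emph{admissible} if it contains some $N_n$. If $H$ is admissible, so is the kernel of $\psi_{n,\varepsilon}$ on $H\cap G_n$. Suppose that
\begin{equation}\label{eq:vanishing}
\text{for infinitely many $n$ we have }\bt_i(N_n;F)=0\text{ for all }i>k.
\end{equation}
Then Lemma \ref{lem:permanence}, applied to $N_n\trianglelefteq H\cap G_n\leq H$, gives $\bt_i(H;F)=0$ for all admissible $H$ and all $i>k$.

\begin{thm}[Higher coherence]\label{thm:field}
For a RFRS group $G$ of type $\FP(F)$, the following are equivalent:
\begin{enumerate}
\item $FG$ satisfies $\Coh$;
\item $\bt_i(H;F)=0$ for all $H\leq G$ and $i>k$.
\end{enumerate}
If $G=\pi_1X$ for a compact special cube complex $X$, they are also equivalent to:
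\begin{enumerate}
\item[(3)] $\bt_i(\pi_1Y;F)=0$ for all strata $Y$ of $X$ and $i>k$.
\end{enumerate}
If they hold, every subgroup of $G$ of type $\FP_k(F)$ is of type $\FP(F)$.
\end{thm}
\begin{proof}
Clearly (2) implies (3). Either of them gives a tower satisfying \eqref{eq:vanishing}, by Example \ref{ex:rfrs} or Proposition \ref{prop:cutting}. To deduce (1), we prove the following by induction on $d\geq k$.

\smallskip
\emph{Claim:} If $H$ is admissible and $d$-bounded over $F$, then $FH$ satisfies $\Coh$.
\smallskip

The cases $d=k$ and $H=1$ follow from Lemma \ref{lem:base}. Otherwise let $C_*,Z,A$ be given. Choose elements of $A\cap Z$ forming a basis of its $D_H$-span, and let $B$ be the finite matrix with these columns. Let $W$ be a left inverse of $B$ over $D_H$. Then $z=BWz$ for all $z\in A\cap Z$.

Apply Proposition \ref{prop:tame} and Lemma \ref{lem:contracting} to the induced tower of $H$. We obtain $n$ and a rational $\varepsilon$ such that $\psi=\psi_{n,\varepsilon}$ is nonzero on $H'=H\cap G_n$, both $\pm\psi$ are contracting, and $\rho(W)$ has entries in $\Nov(FH',\psi)$. Rescale $\psi$ to have image $\Z$.

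Its kernel is admissible, and $(d-1)$-bounded by Lemma \ref{lem:drop}. By induction, Lemma \ref{lem:division} applies to $H'$ and $\rho(B)$. So $A\cap Z$ lies in a finitely generated $FH'$-submodule of $Z$, which proves the claim.

\smallskip
For the converse we adapt the argument of \cite{FLS}. Assume (1), and let $K\leq G$ and $j\geq k$. A $j$-cycle of $K$ with coefficients in a product $\prod FK$ is a family of cycles in one finitely generated summand of a resolution. By $\Coh$, applied to a syzygy of $F$, they all bound in one finitely generated summand. So $H_j(K;\prod FK)=0$.

Now let $H\neq1$ and $i>k$, and let $z$ be an $i$-cycle of $H$ with coefficients in $D_H$. By Proposition \ref{prop:tame} it has coefficients in $\Nov(FH',\psi)$ for a finite-index subgroup $H'$ and a surjection $\psi\colon H'\to\Z$. Over $K=\ker\psi$ this ring is a directed union of products of copies of $FK$. The Wang sequence gives $H_i(H';\Nov(FH',\psi))=0$. Thus $z$ bounds over the skew-field $D_K((\psi))$, and hence over its skew-subfield $D_{H'}$. This proves (2).

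The last statement follows from Lemma \ref{lem:consequences} and $\cd_FG<\infty$.
\end{proof}

\section{Higher coherence over the integers}

Over $\Z$ there is a new difficulty. An element such as $2+3t$ is nonzero over every field, but its inverse has no integral Novikov expansion in either direction. We overcome this by enlarging the matrix $B$, using $p$-adic valuations to see that finitely many new columns suffice.

In this section $G$ is a bi-orderable RFRS group with a tower, and $D$ is the standard system over $\Q$. Compact special groups are bi-orderable, since right-angled Artin groups are residually torsion-free nilpotent.

\subsection{\texorpdfstring{$p$}{p}-adic expansions}

Fix a prime $p$ and a bi-order on $G$. Let $\widetilde O=\varprojlim_b(\Z/p^b)((G))$, where $(\Z/p^b)((G))$ is the ring of series with well-ordered support. This ring is $p$-adically complete and has no $p$-torsion, and $\widetilde O/p=\Fp((G))$ is a skew-field. So $\widetilde O[1/p]$ is a skew-field.

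The series supported in a subgroup form a skew-subfield. Hence the division closure of $\Q G$ in $\widetilde O[1/p]$ satisfies (D1), and by Hughes' theorem we may identify it with $D$. Put $O_H=D_H\cap\widetilde O$. This is a noncommutative discrete valuation ring with uniformizer $p$.

By disjointness of supports, a sum $\sum qx_q$ over distinct cosets of $H$, with $x_q\in D_H$, lies in $O_G$ only if all $x_q$ lie in $O_H$. In the situation of (D2), every element of $O_H$ is therefore a fraction over $O_N*H/N$ whose denominator is nonzero modulo $p$. It follows that the residue skew-fields $\Delta_H=O_H/p\subseteq\Fp((H))$ form a system for $\Fp G$.

For a character $\theta$ of $H$ with kernel $N$, put
\[\cN_p(H,\theta)=\varprojlim_b\,(O_N/p^b)((\theta)).\]
This is again a complete discrete valuation ring with uniformizer $p$, and its residue skew-field is $\Delta_N((\theta))$. It contains $O_H$ and $\Nov(\Z H,\theta)$. Since $\Fp N$ embeds in $\Delta_N$, we have
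\begin{equation}\label{eq:saturated}
\Nov(\Z H,\theta)\cap p\,\cN_p(H,\theta)=p\Nov(\Z H,\theta).
\end{equation}

\begin{lem}\label{lem:padic}
Let $H\leq G$ carry a tower, and let $x\in O_H$ and $b\geq1$. Then eventually $\rho(x)$ is congruent modulo $p^b\cN_p(H_n,\psi_{n,\varepsilon})$ to a matrix over $\Nov(\Z H_n,\psi_{n,\varepsilon})$.
\end{lem}
\begin{proof}
The elements with this property for all $b$ form a ring $O'$ containing $\Z H$. By \eqref{eq:saturated}, if $x\in O_H$ and $px\in O'$, then $x\in O'$.

Let $x\in O'$ be a unit of $O_H$. Its residue is tame in the system $\Delta$, and by Proposition \ref{prop:tame} so is the inverse of the residue. Thus eventually there is a Novikov matrix $y$ with $\rho(x)y\equiv1$ modulo $p$, and
\[\rho(x)^{-1}\equiv y\sum_{j<b}(1-\rho(x)y)^j\pmod{p^b}.\]
So $x^{-1}\in O'$. It follows that $O'[1/p]$ is a skew-field containing $\Z H$. It equals $D_H$, and hence $O'=O_H$.
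\end{proof}

\subsection{Integral division}

\begin{prop}[Integral division]\label{prop:intdivision}
Let $H\leq G$, let $\psi\colon H\to\Z$ be surjective, and let $M\subseteq(\Z H)^r$ be a submodule. Let $B$ be an $r\times m$ matrix whose columns lie in $M$ and form a basis of $MD_H$. Suppose that there is a matrix $W'$ over $\Q H$ such that the powers of $E=1-W'B$ tend to zero in the $\psi$-order.

Then there are a subgroup $H'=H\cap G_n$, an integral combination $\theta$ of $\chi_0,\dots,\chi_n$, and a finite matrix $B'$ with columns in $M$, such that for all large $L$ every element of $M$ equals $\rho(B')c$ for a column $c$ over $\Nov(\Z H',L\psi+\theta)$.
\end{prop}
\begin{proof}
Let $K=\ker\psi$ and $W=(1-E)^{-1}W'$. Then $WB=1$, and $z=BWz$ for $z\in MD_H$. The $\psi$-homogeneous components $W_j$ of $W$ are matrices over $\Z[1/\nu]H$ for one squarefree integer $\nu$. Let $\beta$ bound the absolute values of the degrees occurring in $B$.

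\smallskip
\emph{Step 1: New columns.} Fix a prime $p\mid\nu$. Let $I\subseteq D_K^m$ be the $O_K$-module of degree zero components of those elements $Wz$, with $z\in MO_K$, which have order at least $0$. It contains $O_K^m$. For such an element, $z=BWz$ has order at least $-\beta$, so only the finitely many $W_j$ with $j\leq\beta$ contribute to degree zero. Thus $I$ has bounded denominators, and it is free of rank $m$.

Lifting a basis of $I$ gives a matrix $\Lambda=WB_pU$ of order at least $0$ whose degree zero component $\Lambda_0$ has this basis as its columns. Here $B_p$ is a finite matrix with columns in $M$, and $U$ is a matrix over $O_K$. Since $O_K^m\subseteq I$, the matrix $V_p=U\Lambda_0^{-1}$ is also over $O_K$. Removing lowest components one at a time, we see that
\begin{equation}\label{eq:integral}
\text{for $z\in M$, all homogeneous components of $\Lambda^{-1}Wz$ lie in $O_H^m$.}
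\end{equation}

Let $B'$ consist of $B$ and all $B_p$. Enlarge $\beta$ to bound the degrees in $B'$, and choose $a\geq1$ such that $\nu^aW_j$ is integral for $j\leq\beta$.

\smallskip
\emph{Step 2: The character $\theta$.} Apply Lemma \ref{lem:padic} with $b=2a$ to the entries of all $V_p$, taking $\varepsilon$ rational. This gives $H'$ and, after rescaling, $\theta$. Write $\mathcal R=\Nov(\Z H',\theta)$ and $\cN_p=\cN_p(H',\theta)$. By the Chinese remainder theorem there are matrices $V_p'$ over $\mathcal R$ with
\[V_p'\equiv\rho(V_p)\pmod{p^{2a}},\qquad V_p'\equiv0\pmod{(\nu/p)^{2a}}.\]

We record $\psi$-degrees by a central variable $T$. That is, we replace each series $\sum x_j$ in $D_K((\psi))$ by $\sum\rho(x_j)T^j$, without changing its name. Let $\mathcal M$ be the right $\mathcal R[T^{\pm1}]$-span of the columns arising from $M$. By linearity and \eqref{eq:integral}, every $z\in\mathcal M$ satisfies $z=BWz$, and for each $p\mid\nu$ the column $\Lambda^{-1}Wz$ has entries in $\cN_p((T))$.

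\smallskip
\emph{Step 3: One round of division.} Suppose that $z_j\in\mathcal M$ and $Wz_j=yT^j+O(T^{j+1})$. Then $z_j$ has $T$-order at least $j-\beta$, so $y$ has entries in $\nu^{-a}\mathcal R$. The coefficient of $T^j$ in $\Lambda^{-1}Wz_j$ is $\Lambda_0^{-1}y$, so $V_py$ has entries in $\cN_p$. The two congruences and \eqref{eq:saturated} now show that $V_p'y$ has entries in $\mathcal R$. Hence
\[z'=z_j-\sum_{p\mid\nu}B_pV_p'yT^j\]
lies in $\mathcal M$, and it has $T$-order at least $j-\beta$.

We claim that the coefficients of $Wz'$ in degrees at most $j$, which lie in $\nu^{-a}\mathcal R$, lie in $\mathcal R$. Fix $p\mid\nu$. Both $y$ and the coefficients of $WB'$ in nonpositive degrees have denominators dividing $\nu^a$. So in degrees at most $j$, and modulo $\cN_p$, we may discard the summands for the other primes and replace $V_p'$ by $V_p$. What remains is
\[Wz_j-\Lambda\Lambda_0^{-1}yT^j=O(T^{j+1}).\]
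The claim follows from \eqref{eq:saturated}.

Let $c'$ be the part of $Wz'$ in degrees at most $j$, and put $z_{j+1}=z'-Bc'\in\mathcal M$. Then $Wz_{j+1}=O(T^{j+1})$ and $z_j-z_{j+1}=B'c_j$ for a column $c_j$ over $\mathcal R[T^{\pm1}]$. We have used only the fixed matrices $B'$, $V_p'$ and $W_i$ with $i\leq\beta$. So there is a constant $\gamma>0$, independent of $j$ and $z_j$, such that $c_j$ has $T$-order at least $j-\gamma$, and the $\theta$-orders of $c_j$ and $z_{j+1}$ are at least that of $z_j$ minus $\gamma$.

\smallskip
\emph{Step 4: Convergence.} Start with $z\in M$, viewed as the column belonging to the coset representative $1$, and iterate Step 3. We obtain $z=B'c$ over $\mathcal R((T))$, where the coefficient of $T^j$ in $c$ has $\theta$-order at least $-\gamma j-\gamma_z$ for some constant $\gamma_z$.

Give a term $gT^j$, in a coordinate with coset representative $q$, the weight $\psi(qg)-j$. Then $z$ has weight zero and $B'$ preserves weights. We may therefore discard the terms of $c$ of nonzero weight. Setting $T=1$ now gives a column over $\Nov(\Z H',L\psi+\theta)$ whenever $L>\gamma$.
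\end{proof}

\subsection{The induction over the integers}

\begin{thm}[Integral higher coherence]\label{thm:integral}
Let $X$ be a compact special cube complex and $G=\pi_1X$. Suppose that $\bt_i(\pi_1Y;F)=0$ for all strata $Y$, all prime fields $F$ and all $i>k$. Then $\Z G$ satisfies $\Coh$. Every subgroup of type $\FP_k$ is of type $\FP$, and it has a finite classifying space if it is finitely presented.
\end{thm}
\begin{proof}
The hyperplane tower satisfies \eqref{eq:vanishing} over all prime fields. We prove the following by induction on $d\geq k$; it applies to $G$ with $\nu=1$.

\smallskip
\emph{Claim:} Let $H$ be admissible and $d$-bounded over some $\Z[1/\nu]$ and over every $\Fp$. Then $\Z H$ satisfies $\Coh$.
\smallskip

Let $d=k$. Then $H_i(H;-)$ vanishes for $i>k$ on rational modules and on modules killed by a prime. By extensions and directed unions it vanishes on torsion modules. The sequence $0\to M\to M\otimes\Q\to M\otimes\Q/\Z\to0$ handles torsion-free modules $M$. So Lemma \ref{lem:base} applies.

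Now let $d>k$ and $H\neq1$, and let $C_*,Z,A$ be given. Choose $B$ and $W$ over $\Q$ as in the proof of Theorem \ref{thm:field}. We choose a character in three stages, each time passing to an admissible subgroup of finite index.

First, Proposition \ref{prop:tame} and Lemma \ref{lem:contracting} give a nonzero integral character $\psi_1$ such that $\pm\psi_1$ are contracting over some $\Z[1/\nu']$ with $\nu\mid\nu'$, and such that $1-W'B$ has positive order for a truncation $W'$ of $W$. Both the contracting property and the convergence $(1-W'B)^j\to0$ are open and pass to subgroups of finite index.

Second, insert $\psi_1$ at the beginning of the induced tower, and apply Lemma \ref{lem:contracting} over the finitely many fields $\Fp$ with $p\mid\nu'$. This gives a rational character $\psi_2$, as close to $\psi_1$ as we like, such that $\pm\psi_2$ are also contracting over these fields.

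Third, rescale $\psi_2$ and apply Proposition \ref{prop:intdivision} to $M=A\cap Z$. For large $L$, the character $\varphi=L\psi_2+\theta$ is nonzero and $\pm\varphi$ retain all the contracting properties.

All three characters are combinations of finitely many $\chi_i$, so $K=\ker\varphi$ is admissible. By Lemma \ref{lem:drop} it is $(d-1)$-bounded over $\Z[1/\nu']$ and over $\Fp$ for $p\mid\nu'$. The first of these statements covers the remaining primes. By induction $\Z K$ satisfies $\Coh$, and Lemma \ref{lem:division}, applied with the matrix $\rho(B')$, proves the claim.

Lemma \ref{lem:consequences} gives the statement about type $\FP$. A finitely presented group $L$ of type $\FP$ has a finite classifying space if $\widetilde K_0(\Z L)=0$ \cite{Wal}. This vanishing holds for torsion-free subgroups of CAT(0) groups \cite{BL}.
\end{proof}

\begin{cor}\label{cor:raag}
Let $L$ be a finite flag complex such that $\widetilde H^j(\operatorname{lk}\sigma;\Z)=0$ for all $j\geq k$ and all simplices $\sigma$, including the empty one. Then the conclusions of Theorem \ref{thm:integral} hold for the right-angled Artin group $A_L$.
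\end{cor}
\begin{proof}
The strata of the Salvetti complex are the Salvetti complexes of the links. We have $\bt_i(A_{\operatorname{lk}\sigma};F)=\dim\widetilde H_{i-1}(\operatorname{lk}\sigma;F)$ by \cite{DL,FHL}, and this is zero for $i>k$.
\end{proof}

For $k=1$ the hypothesis is chordality, which appears in Droms' characterization of coherence \cite{Dro}. A sufficient condition for higher coherence, obtained from graphs of groups, was given by Li--S\'anchez Salda\~na \cite{LS}.

\section{Subgroups of hyperbolic lattices}

It remains to check the hypothesis on the strata. The following lemma is the computation behind Dodziuk's vanishing theorem \cite{Dod2}, carried out on a convex set.

\begin{lem}\label{lem:convex}
If $H\leq\Isom(\HH^n)$ is torsion-free and convex cocompact, then its $L^2$-Betti numbers vanish in all degrees $i>n/2$.
\end{lem}
\begin{proof}
Let $U\subseteq\HH^n$ be open and convex, and let $\omega$ be a smooth closed square-integrable $i$-form on $U$. In polar coordinates about a point of $U$, write $\omega=\alpha(r)+dr\wedge\beta(r)$. The Poincar\'e lemma gives the smooth primitive $\eta(r)=\int_0^r\beta(s)\,ds$.

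With respect to the round sphere, the squared $L^2$-norm of a tangential $(i-1)$-form carries the weight $u(r)^2=(\sinh r)^{n+1-2i}$. Since $2i\geq n+1$, the function $u$ is nonincreasing, so
\[u(r)|\eta(r)|\leq\int_0^ru(s)|\beta(s)|\,ds.\]
Hardy's inequality along each ray gives $\|\eta/r\|_2\leq2\|\omega\|_2$. Let $\kappa$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
\[d\big(\kappa(r/R)\eta\big)=\kappa(r/R)\omega+R^{-1}\kappa'(r/R)\,dr\wedge\eta.\]
The norm of the last term is at most a constant times that of $\eta/r$ on $\{r\geq R\}$, which tends to zero. So $\omega$ is an $L^2$-limit of differentials of smooth forms with bounded support.

Now let $\Omega$ be a nonempty closed convex $H$-invariant set with compact quotient, and let $U$ be its open $1$-neighborhood. Choose compact smooth codimension zero submanifolds $V,V'$ of $\HH^n/H$ with $\Omega/H\subseteq V\subseteq U/H\subseteq V'$. By the $L^2$-de Rham theorem \cite{Dod1,Sch} and the above, restriction from $V'$ to $V$ is zero on the reduced $L^2$-cohomology of the $H$-covers in degree $i$. On the other hand, $\Omega/H\to\HH^n/H$ is a homotopy equivalence. So the reduced $L^2$-cohomology of $H$ injects into that of $V$, by a map which factors through that of $V'$. It therefore vanishes.
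\end{proof}

\begin{thm}[Higher-dimensional Scott theorem]\label{thm:scott}
Let $n\geq2$ and $k=\lfloor n/2\rfloor$, and let $\Gamma\leq\Isom(\HH^n)$ be convex cocompact and cubulated. Then every $\Q\Gamma$-module of type $\FP_k$ is of type $\FP_\infty$, and every subgroup of type $\FP_k(\Q)$ is of type $\FP(\Q)$.

If $\Gamma$ is a cocompact arithmetic lattice of simplest type and $j\geq1$, then $\Gamma$ has a subgroup of type $\FP_{j-1}(\Q)$ but not $\FP_j(\Q)$ if and only if $j\leq k$.
\end{thm}
\begin{proof}
The group $\Gamma$ is word hyperbolic. By Agol's theorem \cite{Ago2}, it has a finite-index subgroup $G=\pi_1X$ with $X$ compact special. The fundamental groups of the strata are undistorted in $G$, hence convex cocompact. By Lemma \ref{lem:convex}, condition (3) of Theorem \ref{thm:field} holds over $\Q$. The first statement follows from Lemma \ref{lem:consequences}, since $\cd_\Q\Gamma\leq n$ and the properties $\FP_j$ are insensitive to finite index.

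A cocompact arithmetic lattice of simplest type is cubulated \cite{BHW}. By restricting its quadratic form, we see that it contains such a lattice of dimension $2j$ for each $1\leq j\leq k$. The latter has a subgroup of type $\FP_{j-1}(\Q)$ but not $\FP_j(\Q)$ by \cite[Proposition 7.7]{Fis1}.
\end{proof}

For the integral statement we need the following hypothesis.
\begin{enumerate}
\item[$(S_n)$] For every prime $p$ and every $2\leq m\leq n$, each RFRS cocompact arithmetic lattice $H\leq\Isom(\HH^m)$ of simplest type has $\bt_i(H;\Fp)=0$ for $i>m/2$.
\end{enumerate}
This is the $\Fp$-Singer conjecture for these lattices, which is the subject of the recent preprint \cite{FpS}. We keep it as an explicit assumption.

\begin{cor}\label{cor:homotopical}
Assume $(S_n)$, and let $M$ be a closed arithmetic hyperbolic $n$-manifold of simplest type. A connected cover of $M$ has the homotopy type of a finite complex if and only if its fundamental group is finitely presented and of type $\FP_{\lfloor n/2\rfloor}$.
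\end{cor}
\begin{proof}
Only the `if' part needs proof. Let $f$ be the anisotropic quadratic form defining $M$. By \cite{BHW,HW2}, a finite-index subgroup $G\leq\pi_1M$ acts freely, with compact special quotient $X$, on the cube complex dual to a locally finite family of hyperplanes of $\HH^n$ which are rational over the field of definition of $f$.

Up to finite index, the fundamental group of a stratum is the pointwise stabilizer of the rational subspace $V$ spanned by some normal vectors. Since $f$ is anisotropic, $V$ is nondegenerate, and the stabilizer is an arithmetic subgroup of $\mathrm O(f|_{V^\perp})$. It is therefore trivial, cyclic, or a cocompact lattice of simplest type of dimension at most $n$.

By $(S_n)$ and Lemma \ref{lem:convex}, Theorem \ref{thm:integral} applies to $X$ with $k=\lfloor n/2\rfloor$. So the fundamental group of the cover is of type $\FP_\infty$. It has finite cohomological dimension, and we conclude with \cite{Wal,BL} as before.
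\end{proof}

\end{document}
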